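\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\k{\Bbbk}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cH{\mathcal H}
\def\Csp{\mathcal C^{\mathrm{sp}}_S}
\def\Heis{\mathcal{H}eis}
\def\GL{\mathrm{GL}}
\def\sR{{}^*\!R}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\bn{\mathbf n}
\def\g{\mathfrak g}
\def\slh{\widehat{\mathfrak{sl}}{}'_\ell}
\def\md{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Big categorification in every non-defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

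\begin{abstract}
Huang, Li and Shen constructed colored Heisenberg and Kac--Moody actions for towers of finite classical groups and wreath products. Their colors are projective simple modules. We remove this restriction, allowing every non-defining characteristic and every cuspidal simple module. The Heisenberg relations hold on the full representation category. The Kac--Moody action lives on an explicit full subcategory containing all simple modules, where each non-projective color contributes one or two copies of affine $\mathfrak{sl}_\ell$. The resulting crystal comes from an action on the full category if and only if all colors are projective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $\ell\ge0$. For symmetric groups, categorification needs no hypothesis on $\ell$. Induction and restriction give an action of Khovanov's Heisenberg category $\Heis_{-1}$ \cite{Kho14}, and their eigenfunctors give a categorical action of $\slh$ \cite{CR08}. (For $\ell=0$, read $\mathfrak{sl}_\infty$.) We ask how much of this survives for the towers $G_\bullet=(G_n)_{n\ge0}$ given by
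\[
\GL_n(q),\ \ \mathrm{GU}_{2n}(q),\ \ \mathrm{GU}_{2n+1}(q),\ \ \mathrm{Sp}_{2n}(q),\ \ \mathrm O_{2n+1}(q),\ \ \mathrm O^+_{2n}(q),\ \ \mathrm O^-_{2n+2}(q),
\]
and by $H\wr\mathfrak S_n$ for a finite group $H$. Here $q$, a power of a prime $p\ne\ell$, is the order of the field of the natural module. For even $q$ we treat $\mathrm O_{2n+1}(q)$ as a symplectic group. We call the unitary, symplectic and orthogonal towers \emph{Witt towers}. Put
\[
\cC=\bigoplus_{n\ge0}\k G_n\md,
\]
and let $\one$ be the trivial module of $G_0$.

Set $K_d=\GL_d(q)$ for $d\ge1$. For wreath products only $d=1$ occurs, $K_1=H$, and every $\k H$-module counts as cuspidal. A \emph{color} is a cuspidal simple $\k K_d$-module $M$, up to isomorphism. In a Witt tower the form defines a twist $M\mapsto M^\theta$, and we keep one color from each set $\{M,M^\theta\}$. Put $k_M=2$ if the tower is a Witt tower and $M\cong M^\theta$, and $k_M=1$ otherwise. Harish--Chandra induction of $M\boxtimes-$ is an endofunctor $F_M$ of $\cC$, with a right adjoint $E_M$.

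The closest earlier constructions all require $M$ to be projective.
\begin{itemize}
\item Chuang and Rouquier \cite{CR08} treated $\GL_n(q)$. Dudas, Varagnolo and Vasserot \cite{DVV17,DVV19} treated unipotent modules of other classical groups, and Li, Shan and Zhang \cite{LSZ25} added a second color.
\item Huang, Li and Shen \cite[Theorem~1.1]{HLS26} obtained actions on $\cC$ of symmetric products of Heisenberg categories and of Kac--Moody 2-categories. For classical groups with $\ell>0$ they assume $\ell\nmid q-1$ and use only colors with $\ell\nmid q^d-1$. For wreath products they assume $\ell\nmid|H|$.
\end{itemize}
For a classical tower, this leaves out infinitely many colors for every $\ell>0$, and all colors when $\ell\mid q-1$. Our main theorem includes them.

Put $z_M=q^{d/2}-q^{-d/2}\in\k$ for classical towers, and $z_M=0$ for wreath products. Call $M$ \emph{quantum} if $z_M\ne0$ and \emph{degenerate} otherwise. For degenerate $M$, let $n_M\in\{1,2\}$ be the number of indecomposable summands of $F_M\one$. We call $M$ \emph{exceptional} if it is degenerate and $n_M<k_M$. Proposition~\ref{prop:exc} determines the exceptional colors.

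\begin{theorem}[Theorems~\ref{thm:full} and~\ref{thm:main}]\label{thm:A}
Let $G_\bullet$ be any of the above towers. No condition is imposed on $\ell$, except that $\ell\ne p$ in the classical case.
\begin{enumerate}
\item The symmetric product $\bigodot_M\Heis_{-k_M}(z_M,\sqrt{-1})$, taken over all colors, acts on $\cC$.
\item For every set $S$ of colors there is a full subcategory $\cC_S\subseteq\cC$, containing all simple modules and closed under finite direct sums and images, with an action of
\begin{equation}\label{eq:big}
\bigodot_{\substack{M\in S\\ \mathrm{quantum}}}\Heis_{-k_M}(z_M,\sqrt{-1})\ \odot\bigodot_{\substack{M\in S\\ \mathrm{degenerate}}}\Heis_{-1}^{\odot n_M}.
\end{equation}
It is a 2-representation of a Kac--Moody algebra $\g_S=\bigoplus_{M\in S}\g_M$ of type~A, where $\g_M=(\slh)^{\oplus n_M}$ for degenerate $M$.
\item Suppose that $S$ has no exceptional color and is a union of blocks of simple modules. Then $\cC_S=\bigoplus_n(\k G_n/J_n)\md$ for explicit nilpotent ideals $J_n$. They vanish if all colors in $S$ are projective.
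\end{enumerate}
\end{theorem}

Taking for $S$ the set of projective colors recovers the statement of \cite[Theorem~1.1]{HLS26} over fields. Part (3) applies to any set of non-exceptional supercuspidal colors, and to the set of all colors of a wreath product. For example, if $\ell$ is odd and divides $q-1$, then every supercuspidal color of a symplectic or orthogonal tower acts through $(\slh)^{\oplus k_M}$ on an abelian category with the same simple objects as $\cC$.

When $z_M=0$, the factor in (1) is defined by the usual quantum presentation. It differs from the degenerate Heisenberg category, and its action need not consist of biadjoint functors. This is why (2) requires a subcategory, and a different dot.

The action in (2) governs modular Harish--Chandra branching.

\begin{theorem}[Theorem~\ref{thm:crystal}]\label{thm:B}
The simple modules of $\cC$ form a disjoint union of highest weight $\g_S$-crystals, whose highest weight vertices are the simple modules killed by all $E_M$, $M\in S$. If $S$ is the set of all colors, these vertices are the cuspidal modules. In particular, the crystal is then connected for $\GL_\bullet(q)$ and $H\wr\mathfrak S_\bullet$.
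\end{theorem}

One would like to have $\cC_S=\cC$ in all cases. This is impossible, whichever functors one uses.

\begin{theorem}[Theorem~\ref{thm:sharp}]\label{thm:C}
The crystal of Theorem~\ref{thm:B} is the crystal of a categorical $\g_S$-action on all of $\cC$ if and only if every color in $S$ is projective. For $\GL_\bullet(q)$ and $H\wr\mathfrak S_\bullet$, the category $\cC_S$ is the largest full subcategory containing all simple modules on which the functors $F_M,E_M$ and their crossings extend to an action of \eqref{eq:big}.
\end{theorem}

Several ingredients are due to others. The crossings are the braiding of Joyal and Street \cite{JS95}, and the dots in (1) are those of \cite{CR08,DVV19,HLS26}, rescaled. The degenerate dot is Khovanov's curl. For wreath products, Wan and Wang \cite{WW08} obtained branching rules in every characteristic using modules that are semisimple over the base group. For $\GL_n(q)$ with $\ell\mid q-1$, a precedent for (3) is the $\slh$-action on polynomial functors \cite{HY13}, since Schur algebras are Morita equivalent to quotients of $\k\GL_n(q)$; see \cite{BDK01}. The proof of Theorem~\ref{thm:B} adapts an argument of Cabanes \cite[Ch.~1]{CE04}. The Hecke algebras occurring in it go back to \cite{GHM96}, and their link with crystals to \cite{GHJ15,DVV19}. The main new steps are the splitting property in Lemma~\ref{lem:split}, the quadratic relation in Lemma~\ref{lem:quad}, and the treatment of exceptional colors in \S\ref{sec:proof}.

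Section~\ref{sec:cats} contains the categorical preliminaries. Section~\ref{sec:full} proves Theorem~\ref{thm:A}(1), and Section~\ref{sec:sub} proves parts (2) and (3). Section~\ref{sec:app} proves Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Diagrammatic categories and their symmetric products}\label{sec:cats}

\subsection{Heisenberg categories}
Let $F\dashv E$ be adjoint endofunctors of an additive $\k$-linear category $\cD$, with unit $\eta$ and counit $\eps$. The \emph{mate} of $T:FF'\to F'F$ is $\sigma=EF'\eps\circ ETE\circ\eta F'E:F'E\to EF'$. It is characterized by either of the identities
\begin{equation}\label{eq:mate}
\eps F'\circ F\sigma=F'\eps\circ TE,\qquad \sigma F\circ F'\eta=ET\circ\eta F'.
\end{equation}
For $k\ge1$, an action of $\Heis_{-k}(z,t)$ consists of $F\dashv E$, an element $T\in\End(F^2)$ with mate $\sigma$, and an invertible $X\in\End(F)$, such that:
\begin{itemize}
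\item[(H1)] $T$ satisfies the braid relation, and $T^2=zT+1$;
\item[(H2)] $XF=T\circ FX\circ T$;
\item[(H3)] $[\sigma,\ \eta,\ EX\circ\eta,\ \dots,\ EX^{k-1}\circ\eta]:FE\oplus\mathrm{Id}^{\oplus k}\to EF$ is invertible;
\item[(H4)] $\pi\circ EX^k\circ\eta=-t^2$, where $\pi:EF\to\mathrm{Id}$ is the entry of the inverse matrix corresponding to $\eta$.
\end{itemize}
This is \cite[Definition~2.2]{BSW20b}, except that we allow $z=0$.

An action of the degenerate category $\Heis_{-1}$ consists of $F\dashv E$ and $T$ satisfying (H1) with $z=0$ and (H3) with $k=1$, together with $x\in\End(F)$ such that $xF=T\circ Fx\circ T+T$. In such an action $\pi$ is the counit of an adjunction $E\dashv F$; see \cite{Bru18}.

Call $(F,E,T)$ a \emph{Khovanov datum} if (H1) holds with $z=0$, (H3) holds with $k=1$, and $\pi$ is the counit of an adjunction $E\dashv F$. Let $\eta'$ be the unit of this adjunction. The following is a version of the curl calculation in \cite{Kho14}.

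\begin{lemma}\label{lem:curl}
A Khovanov datum defines an action of $\Heis_{-1}$, with dot $x=F\eps\circ TE\circ F\eta'$.
\end{lemma}

\begin{proof}
Let $(\sigma',\pi)$ be the inverse of $[\sigma,\eta]$. We claim that $F\pi\circ\sigma'F=\pi F\circ ET$. Applying (H3) twice decomposes $EFF$ by means of the three maps
\[
\sigma F\circ F\sigma,\qquad \sigma F\circ F\eta=ET\circ\eta F,\qquad \eta F.
\]
Their composites with $F\pi\circ\sigma'F$ are $0,1,0$. The same holds for $\pi F\circ ET$, because $T^2=1$ and the braid relation gives $ET\circ\sigma F\circ F\sigma=\sigma F\circ F\sigma\circ TE$. This proves the claim. By adjunction it is equivalent to $F\sigma'\circ\eta'F=TE\circ F\eta'$.

Now insert $1_{EF}=\sigma\sigma'+\eta\pi$ in $xF=F\eps F\circ TEF\circ F\eta'F$. The term $\eta\pi$ contributes $T$, by the triangle identities. By \eqref{eq:mate} and the claim, the term $\sigma\sigma'$ contributes
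\[
FF\eps\circ(FT\circ TF\circ FT)E\circ FF\eta',
\]
which equals $T\circ Fx\circ T$ by the braid relation.
\end{proof}

\subsection{From symmetric products to Kac--Moody actions}
We use \cite[Theorem~A]{BSW20a}: if a degenerate Heisenberg category, or a quantum one with $z\ne0$, acts on a Schurian category, then the generalized eigenfunctors $F_i,E_i$ of the dot define a 2-representation of $\mathfrak{sl}'_I$. Here $I$ is the spectrum of the dot. It is stable under $i\mapsto i\pm1$ in the degenerate case, and under $i\mapsto v^{\pm2}i$ if $z=v-v^{-1}$. These maps define its quiver.

\begin{lemma}\label{lem:sym}
Let $(F_a,E_a,T_{aa})_{a\in A}$ be triples on $\cD$, each of which is a Khovanov datum or part of an action of some $\Heis_{-k}(z,t)$ with dot $X_a$. For $a\ne b$ let $T_{ab}:F_aF_b\to F_bF_a$ have invertible mate $\sigma_{ab}$, and suppose that
\[
T_{ba}\circ T_{ab}=1,\qquad T_{ab}\circ X_aF_b=F_bX_a\circ T_{ab}\quad\text{whenever $X_a$ is given.}
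\]
Suppose that the braid relation holds for all triples of labels. Then the symmetric product of the corresponding Heisenberg categories acts on $\cD$.

Assume also that $\cD$ is essentially small, Hom-finite and idempotent complete, and that no factor has the form $\Heis_{-k}(0,t)$. Then the eigenfunctors define a 2-representation of $\bigoplus_a\mathfrak{sl}'_{I_a}$ on $\cD$, with weights in the product of the weight lattices.
\end{lemma}

\begin{proof}
We follow \cite[\S\S3--4]{HLS26}. The isomorphisms $T_{ba}$ and $\sigma_{ab}$ move $F_b$ past $F_a$ and $E_a$. They are compatible with $T_{aa}$ and $X_a$ by hypothesis, and with $\eta_a,\eps_a$ by \eqref{eq:mate}. Hence they are compatible with the matrix in (H3) and with its inverse. For a Khovanov datum this includes the counit $\pi_a$, hence the unit $\eta_a'$, hence the dot. Taking mates gives the same statements for $E_b$, and the three-label braid relations in all orientations. These are the relations of the symmetric product.

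The linear functors from $\cD^{\mathrm{op}}$ to finite-dimensional vector spaces form a Schurian category, whose finitely generated projectives form $\cD$. Under our assumption each Heisenberg factor is pivotal, so it acts on this category by precomposition with duals. The quoted theorem gives a 2-representation of each $\mathfrak{sl}'_{I_a}$, which restricts to $\cD$. Its weights are defined by bubbles, and its 2-morphisms are built from cups, caps, crossings and power series in dots. By the first part, all of these commute with $F_b$ and $E_b$ for $b\ne a$. Assign to an indecomposable object the tuple of its weights, and use the components of $T_{ab}$ as crossings between $I_a$ and $I_b$. The remaining quiver Hecke relations then hold, and the remaining inversion relations hold because $\sigma_{ab}$ is invertible.
\end{proof}

\section{Big categorification on the full representation category}\label{sec:full}

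\subsection{Basic definitions}
Fix a square root of $p$ in $\k$, and use it to define square roots of all powers of $p$.

Let $n=d+r$. In a Witt tower write the natural module as $V_n=W\oplus V_r\oplus W^-$, where $W,W^-$ are dual totally singular $d$-spaces orthogonal to $V_r$. For $\GL$ omit $W^-$. Let $P=LU$ be the stabilizer of $W$, with $L=K_d\times G_r$, and let $U^-$ be the opposite unipotent radical. For wreath products take $P=L=H\times G_{n-1}$ and $U=U^-=1$. Put $e_U=|U|^{-1}\sum_{u\in U}u$ and
\[
\sR_dN=e_UN,\qquad F_MN=\k G_ne_U\otimes_{\k L}(M\boxtimes N),\qquad E_MN=\Hom_{K_d}(M,\sR_dN).
\]
The exact functors $\k G_ne_U\otimes_{\k L}-$ and $\sR_d$ are biadjoint. The counit which makes $\sR_d$ the left adjoint is the projection onto the identity double coset. In particular $F_M$ is exact and $F_M\dashv E_M$.

In a Witt tower fix an isometry $\dot x$ of $W\oplus W^-$ exchanging $W$ and $W^-$, extended by the identity on $V_r$. It normalizes $K_d$, its square lies in $K_d$, and $M^\theta$ is the twist of $M$ by $\dot x$.

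\subsubsection{Cuspidal modules}
Let $Q_d\le\GL_d(q)$ be the mirabolic subgroup, the stabilizer of a nonzero linear form. It has index $q^d-1$. Every cuspidal simple $\k\GL_d(q)$-module is the reduction of an ordinary cuspidal module. Its restriction to $Q_d$ is simple, and is induced from a linear character of the unitriangular group; see \cite{Jam86} and \cite[Ch.~III]{Vig96}.

\begin{lemma}\label{lem:schur}
Let $M,M'$ be cuspidal simple $\k\GL_d(q)$-modules, and put $\kappa=q^{d(d-1)/2}(q^d-1)$. On $M\otimes M'$ the element $\sum_gg\otimes g^{-1}$ acts as $0$ if $M\not\cong M'$, and as $\kappa$ times the flip if $M=M'$. Moreover, $M$ is projective if and only if $q^d\ne1$ in $\k$.
\end{lemma}

\begin{proof}
For a linear map $f:M'\to M$, the sum $\sum_ggfg^{-1}$ is a module homomorphism. So it vanishes if $M\not\cong M'$. If $M=M'$ it is a scalar, invariant under conjugation of $f$ by the group, and hence a fixed multiple of $\operatorname{tr}f$. Take for $f$ the projection onto the inducing line of $M|_{Q_d}$. The sum over $Q_d$ is then $q^{d(d-1)/2}$, so the multiple is $\kappa$. This gives the formula. The last assertion is Higman's criterion.
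\end{proof}

\subsubsection{Intertwiners}
Let $U_1,U_2,U_3$ be unipotent radicals of parabolic subgroups with a common Levi subgroup. By \cite{HL94}, the bimodule map
\[
\iota_{12}:\k G_ne_{U_1}\to\k G_ne_{U_2},\qquad a\mapsto[U_1:U_1\cap U_2]^{1/2}\,a\,e_{U_2},
\]
is an isomorphism. For a full orthogonal group, induce from the identity component. If every root of $U_2$ is a root of $U_1$ or of $U_3$, then $U_2=(U_2\cap U_1)(U_2\cap U_3)$ and the indices multiply. In that case
\begin{equation}\label{eq:trans}
\iota_{23}\circ\iota_{12}=\iota_{13}.
\end{equation}

\subsubsection{Crossings and dots}
Let $M,M'$ be cuspidal simple modules of degrees $d,d'$. Let $s\in K_{d+d'}$ be the block permutation with $s^{-1}\diag(a,b)s=\diag(b,a)$. Write $U_{d,d'}$ for the standard radical with Levi subgroup $K_d\times K_{d'}\times G_r$. Define $c_{M,M'}:F_MF_{M'}\to F_{M'}F_M$ by
\[
ge_{U_{d,d'}}\otimes m\otimes m'\otimes v\longmapsto q^{dd'/2}\,ge_{U_{d,d'}}s\,e_{U_{d',d}}\otimes m'\otimes m\otimes v.
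\]
For wreath products, take $s=(1\,2)$ and omit the scalar. Let $\omega_M$ be the scalar by which $-1\in\GL_d(q)$ acts on $M$, with $\omega_M=1$ for wreath products. Put $T_{M,M}=\omega_Mc_{M,M}$, and $T_{M,M'}=c_{M,M'}$ for distinct colors.

Define $\Omega_M\in\End(F_M)$ by
\[
ge_U\otimes m\otimes v\longmapsto\sum_{u\in U^-}ge_Uue_U\otimes m\otimes v.
\]
This is the composite of the intertwiners from $U$ to $U^-$ and back, so it is invertible. If $k_M=1$, put $X_M=\Omega_M$. If $k_M=2$, extend $M$ to $K_d\langle\dot x\rangle$ and define $X_M$ by
\[
ge_U\otimes m\otimes v\longmapsto|U|^{1/2}\,ge_U\dot xe_U\otimes\dot x^{-1}m\otimes v.
\]
Since $\dot xe_U\dot x^{-1}=e_{U^-}$, we have $X_M^{k_M}=\Omega_M$ in both cases.

\begin{theorem}\label{thm:full}
The data $(F_M,E_M,X_M,T_{M,M'})$ define an action of $\bigodot_M\Heis_{-k_M}(z_M,\sqrt{-1})$ on $\cC$, where $M$ runs over all colors.
\end{theorem}

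\subsection{Proof of Theorem~\ref{thm:full}}

\subsubsection{Double cosets}
Let $P'=L'U'$ be the parabolic subgroup defining $F_{M'}$.

\begin{lemma}\label{lem:mackey}
For a cuspidal simple module $M'$ and $N\in\cC$, the double cosets $P\backslash G_n/P'$ give a natural decomposition
\[
\sR_dF_{M'}N=Y_{\mathrm{id}}\oplus Y_{\mathrm{op}}\oplus Y_{\mathrm{ex}}\oplus Y_0
\]
with the following summands.
\begin{enumerate}
\item $Y_{\mathrm{id}}=e_U\otimes(M'\boxtimes N)\cong M'\boxtimes N$. It occurs only if $d=d'$.
\item $Y_{\mathrm{op}}=e_U\dot xe_U\otimes(M'\boxtimes N)\cong M'^\theta\boxtimes N$. It occurs only in Witt towers with $d=d'$.
\item $Y_{\mathrm{ex}}\cong F_{M'}(\sR_dN)$, with $K_d$ acting through $\sR_dN$. The element of the induced module represented by $g\otimes m'\otimes v$ corresponds to $ge_Use_{U'}\otimes m'\otimes v$.
\item $Y_0$ has no nonzero cuspidal $K_d$-submodule or quotient.
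\end{enumerate}
If $n=d=d'$, then $Y_{\mathrm{ex}}=Y_0=0$.
\end{lemma}

\begin{proof}
The contribution of $PwP'$ is obtained by taking the coinvariants of ${}^w(M'\boxtimes N)$ under $U\cap{}^wP'$, and inducing them to $L$ from the image of $P\cap{}^wP'$. For wreath products the only double cosets are those of $1$ and $s$.

In the classical case let $W'$ be the $d'$-space defining ${}^wP'$. Consider the flags
\[
W\cap W'\subseteq W\cap W'^\perp\subseteq W,\qquad W'\cap W\subseteq W'\cap W^\perp\subseteq W',
\]
where $W^\perp=W'^\perp=V_n$ for $\GL$. The image of $P\cap{}^wU'$ in $L$ contains the unipotent radical of the stabilizer of the first flag in $\GL(W)$. The symmetric statement holds for the second flag.

Suppose that the first flag has a proper nonzero term. As a $K_d$-module, the contribution is then a sum of modules induced from modules on which a nontrivial unipotent radical acts trivially. By Frobenius reciprocity it has no cuspidal submodule or quotient, and we put it in $Y_0$. If the second flag has a proper nonzero term, the contribution vanishes because $M'$ is cuspidal.

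In the remaining cases $W'=W$, or $W'$ is perfectly paired with $W$, or $W'\subseteq W^\perp$ and $W'\cap W=0$. By Witt's theorem these are the double cosets of $1$, $\dot x$ and $s$. In the first two cases $U\cap{}^wP'$ acts trivially. In the third the coinvariants are $M'\boxtimes\sR_dN$. This gives (1)--(3). If $n=d=d'$, the third case cannot occur and the two flags have the same type, which proves the last assertion.
\end{proof}

\subsubsection{Affine Hecke relations}

\begin{lemma}\label{lem:hecke}
The crossings satisfy all braid relations, and $T_{M,M}^2=z_MT_{M,M}+1$. For non-isomorphic cuspidal simple modules, $c_{M',M}\circ c_{M,M'}=1$. For all colors $M,M'$,
\begin{equation}\label{eq:slide}
X_MF_{M'}=T_{M',M}\circ F_{M'}X_M\circ T_{M,M'}.
\end{equation}
\end{lemma}

\begin{proof}
For wreath products $X_M=1$, and the relations hold in the symmetric group. Suppose that the tower is classical. Each $c_{M,M'}$ is an intertwiner followed by a right translation, so the braid relations follow from \eqref{eq:trans}.

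The map $c_{M',M}\circ c_{M,M'}$ is induced from the endomorphism $\Omega_M$ of $F_MM'$ in the general linear tower. The latter sends $e_U\otimes m\otimes m'$ to
\[
\sum_ae_Uu(a)e_U\otimes m\otimes m',\qquad u(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},
\]
where $a$ runs over the $d'\times d$ matrices. This expression is $K_d$-linear in $m$, so its component in $Y_0$ vanishes. Hence only $a=0$ and the injective $a$ matter. The injective terms lie in $Y_{\mathrm{ex}}\cong F_M(\sR_dM')$, which is zero unless $d=d'$. For invertible $a$ we have $u(a)\in Us\diag(a,-a^{-1})U$, so these terms sum to
\[
e_Use_U\otimes\sum_{a\in K_d}am\otimes(-a^{-1})m'.
\]
Lemma~\ref{lem:schur} now gives both formulas for double crossings, since $q^{-d^2/2}\kappa=z_M$.

For \eqref{eq:slide}, let $\xi,\xi'$ be the weights of the centers of $K_d,K_{d'}$ on their natural modules. In a Witt tower let $U_1,\dots,U_4$ be the radicals attached to the chambers
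\[
\xi>\xi'>0,\qquad\xi'>\xi>0,\qquad\xi'>-\xi>0,\qquad-\xi>\xi'>0.
\]
No root changes sign twice along this sequence. By \eqref{eq:trans}, $\iota_{14}=\iota_{34}\iota_{23}\iota_{12}$ and $\iota_{41}=\iota_{21}\iota_{32}\iota_{43}$.

If $k_M=2$, the first identity is \eqref{eq:slide}, because $s$ conjugates the element $\dot x$ of the inner block to that of the outer block. If $k_M=1$, then $M'\not\cong M^\theta$ by the choice of colors. The map $\iota_{43}\iota_{34}$ is conjugate to the double crossing of $M'$ and $M^\theta$, so it is the identity. Hence $\iota_{41}\iota_{14}=\iota_{21}(\iota_{32}\iota_{23})\iota_{12}$, which is \eqref{eq:slide}. For $\GL$, use the first two chambers and $\xi'>0>\xi$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $M,M'$ be colors, and apply $\Hom_{K_d}(M,-)$ to Lemma~\ref{lem:mackey}. The summand $Y_0$ contributes nothing. By \eqref{eq:mate} and the formula for $c_{M,M'}$, the mate of $T_{M,M'}$ is a nonzero multiple of the isomorphism
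\[
F_{M'}E_MN=\Hom_{K_d}(M,F_{M'}\sR_dN)\longrightarrow\Hom_{K_d}(M,Y_{\mathrm{ex}})
\]
given by part (3). If $M\ne M'$, nothing else contributes. If $M=M'$, then $\eta$ is an isomorphism onto $\Hom_{K_d}(M,Y_{\mathrm{id}})$. The summand $Y_{\mathrm{op}}$ contributes only if $k_M=2$, and then $E_MX_M\circ\eta$ is an isomorphism onto its contribution. This proves (H3) and the invertibility of the mixed mates.

It also shows that $\pi$ is the projection onto the identity double coset. Since $X_M^{k_M}=\Omega_M$ and $U^-\cap P=1$, relation (H4) holds with $t^2=-1$. Lemmas~\ref{lem:hecke} and~\ref{lem:sym} finish the proof.
\end{proof}

\section{Kac--Moody categorification with arbitrary colors}\label{sec:sub}

\subsection{Split modules}
Call a $\k K_d$-module $Y$ \emph{$M$-split} if $Y=Y_M\oplus Y'$, where $Y_M$ is a direct sum of copies of $M$ and
\[
\Hom(M,Y')=0=\Hom(Y',M).
\]
Every homomorphism between $M$-split modules respects these decompositions. Its image is again $M$-split, because the image of the second part is both a quotient of one such part and a submodule of another. In particular, direct summands of $M$-split modules are $M$-split.

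Call $N\in\cC$ \emph{$M$-split} if $\sR_dN$ is $M$-split as a $K_d$-module. Fix a set $S$ of colors. Let $\Csp$ be the full subcategory of modules that are $M$-split for all $M\in S$. It is closed under finite direct sums and images. On $\Csp$, each $E_M$ with $M\in S$ preserves injections and surjections.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item $\Csp$ is stable under $F_{M'}$ for every cuspidal simple $M'$, and under $E_{M'}$ for $M'\in S$.
\item For $M\in S$, the map $\pi$ is the counit of an adjunction $E_M\dashv F_M$ on $\Csp$.
\item Every simple module lies in $\Csp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N\in\Csp$ and $M\in S$. All four summands in Lemma~\ref{lem:mackey} are $M$-split, since $Y_{\mathrm{ex}}$ is a sum of copies of $\sR_dN$ as a $K_d$-module. So $F_{M'}N\in\Csp$.

If $M'\in S$, then $M'\boxtimes E_{M'}N$ is a direct summand of $\sR_{d'}N$. Hence $\sR_dE_{M'}N$ is a $K_d$-summand of $\sR_d\sR_{d'}N$. The intertwiners identify this module with $\sR_{d'}\sR_dN$, which is a $K_d$-summand of $\sR_dN$.

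(2) For $N,N'\in\Csp$ we have
\begin{align*}
\Hom(N,F_MN')&=\Hom_L(\sR_dN,M\boxtimes N')\\
&=\Hom_L(M\boxtimes E_MN,M\boxtimes N')=\Hom(E_MN,N').
\end{align*}
This bijection is $f\mapsto\pi\circ E_Mf$.

(3) We use induction on the rank of the simple module $D$. If $\sR_dD=0$ for all $d\ge1$, there is nothing to prove. Otherwise take $d\ge1$ minimal with $\sR_dD\ne0$. By transitivity, $\sR_dD$ is cuspidal as a $K_d$-module. Choose a simple submodule $M'\boxtimes D'$ and a simple quotient $M''\boxtimes D''$ of it. Adjunction gives
\[
F_{M'}D'\twoheadrightarrow D\hookrightarrow F_{M''}D''.
\]
Both ends lie in $\Csp$, by induction and (1). Hence so does the image $D$.
\end{proof}

\subsection{A quadratic relation for the dot}
For a degenerate color, the dot satisfies a single polynomial identity on all split modules.

\begin{lemma}\label{lem:quad}
Let $M$ be degenerate with $k_M=2$. There is $b_M\in\k$ such that $X_M^2=b_MX_M+1$ on $F_MN$ for every $M$-split $N$.
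\end{lemma}

\begin{proof}
Fix $v\in N$ and put $Y=\sR_dF_MN$. This module is $M$-split by Lemma~\ref{lem:split}. For $u\in U^-$ define $\phi_u:M\to Y$ by $\phi_u(m)=e_Uue_U\otimes m\otimes v$. Then
\[
X_M^2(e_U\otimes m\otimes v)=\sum_{u\in U^-}\phi_u(m),\qquad g\phi_ug^{-1}=\phi_{gug^{-1}}\quad(g\in K_d).
\]
Let $U_0^-\le U^-$ be the subgroup fixing $V_r$ pointwise.

If $u\notin U_0^-$, then $u-1$ restricts to a nonzero map $V_r\to W^-$. The centralizer of $u$ in $K_d$ fixes the image of this map pointwise. After conjugating $u$, it therefore lies in $Q_d$. So the sum of the $\phi_{u'}$ over the $K_d$-orbit of $u$ has the form
\[
\sum_{g\in K_d/Q_d}g\psi g^{-1},\qquad\psi\in\Hom_{Q_d}(M,Y).
\]
This map is $K_d$-linear, so its image lies in $Y_M$. For every $K_d$-linear $\rho:Y\to M$ the map $\rho\psi$ is a scalar, since $M|_{Q_d}$ is simple. The composite of the orbit sum with $\rho$ is thus $(q^d-1)\rho\psi=0$. As $Y_M$ is a direct summand, the orbit sum is zero.

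It remains to sum over $U_0^-$. For $u\in U_0^-$, the space $uW$ is the graph of a map $a:W\to W^-$, and $W\cap uW=W\cap(uW)^\perp=\ker a$. The terms with $0\ne\ker a\ne W$ lie in $Y_0$. Their sum is $K_d$-linear, so it vanishes. The term $u=1$ gives the identity.

If $a$ is invertible, the Bruhat decomposition in the isometry group of $W\oplus W^-$ gives $u\in U\dot xg_uU$, with $g_u\in K_d$ independent of $r$. By equivariance and Schur's lemma, $\sum_ug_u$ acts on $M$ as $b\dot x^{-1}$, for a scalar $b$ independent of $r$ and $N$. Therefore
\[
X_M^2=1+b\,|U|^{-1/2}X_M.
\]
Increasing $r$ by one multiplies $|U|^{1/2}$ by $q^d=1$. So the coefficient does not depend on $r$.
\end{proof}

By (H3), the elements $1,X_M$ form a basis of $\End(F_M\one)$. Thus $M$ is exceptional exactly when $u^2-b_Mu-1$ has a double root. The next result makes this explicit; it is not needed in the later proofs.

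\begin{proposition}\label{prop:exc}
Let $M$ be degenerate with $k_M=2$. If $\ell=2$, then $M$ is exceptional. If $\ell$ is odd, then $M$ is exceptional if and only if every ordinary cuspidal module reducing to $M$ is $\theta$-stable. In that case $q^{d/2}$ is an integer congruent to $-1$ modulo $\ell$.
\end{proposition}

\begin{proof}
Let $\widetilde M$ be a lift, attached to a regular character $\vartheta$ of $\mathbb F_{q^d}^\times$. If $\widetilde M$ is not $\theta$-stable, then $\Omega_{\widetilde M}=1$ on $F_{\widetilde M}\one$, by (H3) and (H4). Reduction gives $X_M^2=1$, so $M$ is exceptional if and only if $\ell=2$.

If $\widetilde M$ is $\theta$-stable, its dot reduces to $\pm X_M$. The ratio of its two eigenvalues on $F_{\widetilde M}\one$ is $-Q$, where $Q$ is the Howlett--Lehrer parameter. This is a power of $p$, and it equals $q^{d/2}$ if $\vartheta^2\ne1$; see \cite[Ch.~8]{Lus84}, or the list in \cite[\S5]{HLS26}. This settles $\ell=2$.

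Let $\ell$ be odd, and let all lifts be $\theta$-stable. The reduction depends only on the $\ell'$-part of $\vartheta$ \cite{Jam86}. If $\vartheta$ has order prime to $\ell$, its product with a character of order $\ell$ is still regular. So we may assume that $\ell$ divides the order of $\vartheta$. Stability then means that $q^{d/2}$ is an integer and $\vartheta^{q^{d/2}}=\vartheta^{-1}$. Hence $Q=q^{d/2}=-1$ in $\k$, and the two roots coincide.
\end{proof}

\subsection{Main theorem}
For exceptional $M\in S$, let $\alpha\ne0$ be the double root and put $y_M=X_M-\alpha$. Then $y_M^2=0$ on $\Csp$. For the other colors put $y_M=1$. In all cases define an endofunctor of $\Csp$ by
\[
\overline F_M=\im(y_M:F_M\to F_M).
\]
It preserves injections and surjections. For exceptional $M$, call $N\in\Csp$ \emph{$M$-reduced} if, for all $N'\in\Csp$,
\begin{itemize}
\item every map $F_MN'\to N$ vanishes on $\ker y_M$, and
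\item every map $N\to F_MN'$ has image in $\im y_M$.
\end{itemize}
Let $\cC_S$ consist of those $N\in\Csp$ such that $E_{M_1}\cdots E_{M_j}N$ is $M$-reduced for all $j\ge0$, all $M_1,\dots,M_j\in S$ and all exceptional $M\in S$. If $S$ has no exceptional color, then $\cC_S=\Csp$.

\begin{theorem}\label{thm:main}
The category $\cC_S$ has the properties in Theorem~\ref{thm:A}(2) and (3). If $M$ is degenerate with $n_M=2$, its two upward strands act by the two eigenfunctors of $X_M$. For every other $M\in S$, the upward strand acts by $\overline F_M$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
All modules in this subsection lie in $\Csp$, and all colors lie in $S$. By Lemma~\ref{lem:hecke}, the dot $X_M$ of a degenerate color slides through every crossing, including $T_{M,M}$. So every $y_M$ slides through all crossings. Consequently the mate $\sigma$ of $T_{M,M'}$ satisfies
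\begin{equation}\label{eq:ys}
E_My_{M'}\circ\sigma=\sigma\circ y_{M'}E_M.
\end{equation}

\subsubsection{Reduced modules}

\begin{lemma}\label{lem:red}
Let $f:F_MN_1\to F_{M'}N_2$. If $M=M'$, assume that $y_Mf=0$ or $fy_M=0$.
\begin{enumerate}
\item If $M$ is exceptional and $N_2$ is $M$-reduced, then $f$ vanishes on $\ker y_M$.
\item If $M'$ is exceptional and $N_1$ is $M'$-reduced, then $\im f\subseteq\im y_{M'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h:N_1\to F_{M'}E_MN_2$ put $\gamma(h)=F_{M'}\eps\circ T_{M,M'}\circ F_Mh$. We first prove both claims for $\gamma(h)$. In (1), the map $T_{M,M'}\circ F_Mh$ carries $\ker y_M$ into $F_{M'}(\ker y_M)$, and $\eps:F_ME_MN_2\to N_2$ kills $\ker y_M$. In (2), the map $h$ has image in $\im y_{M'}$, and $y_{M'}$ commutes with the remaining two maps.

If $M\ne M'$, every $f$ has the form $\gamma(h)$, since the mate is invertible. Let $M=M'$ be exceptional, and drop the subscripts. By (H3) there is a unique expression
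\[
f=Fg_0+y\circ Fg_1+\gamma(h),\qquad g_0,g_1:N_1\to N_2.
\]
Sliding gives $y\circ\gamma(h)=\gamma(y\circ h)$ and $\gamma(h)\circ y=\gamma(Fy^\vee\circ h)$, where $y^\vee\in\End(E)$ is the adjoint of $y$. By uniqueness, either hypothesis on $f$ forces $g_0=0$. The term $y\circ Fg_1=Fg_1\circ y$ satisfies both claims.
\end{proof}

Since $E_M$ preserves images, \eqref{eq:ys} and Theorem~\ref{thm:full} give isomorphisms
\begin{equation}\label{eq:barinv}
\begin{aligned}
\sigma&:\overline F_{M'}E_M\xrightarrow{\sim}E_M\overline F_{M'}&&(M\ne M'),\\
[\sigma,\ E_My_M\circ\eta]&:\overline F_ME_M\oplus\mathrm{Id}\xrightarrow{\sim}E_M\overline F_M&&(M\text{ exceptional}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:stable}
The category $\cC_S$ is closed under finite direct sums and images, is stable under all $E_M$ and $\overline F_M$, and contains every simple module.
\end{lemma}

\begin{proof}
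The first condition defining reduced modules passes to submodules, and the second to quotients. This gives closure under images. Closure under sums and stability under $E_M$ are clear.

If $N$ is $M$-reduced, so is $\overline F_{M'}N$. To see this, apply Lemma~\ref{lem:red} to composites of the form
\[
F_MN'\to\overline F_{M'}N\hookrightarrow F_{M'}N,\qquad F_{M'}N\twoheadrightarrow\overline F_{M'}N\to F_MN'.
\]
Now let $N\in\cC_S$. By \eqref{eq:barinv} and (H3), the module $E_{M_1}\cdots E_{M_j}\overline F_{M'}N$ is a direct sum of modules $N''$ and $\overline F_{M'}N''$ with $N''\in\cC_S$. Hence $\overline F_{M'}N\in\cC_S$.

Let $D$ be simple, and use induction on its rank. Suppose that $E_MD=0$ for all $M$. By biadjointness there are no nonzero maps between $D$ and any $F_MN'$, so $D\in\cC_S$.

Otherwise choose a simple submodule $D'$ and a simple quotient $D''$ of some $E_MD\ne0$. Adjunction gives a surjection $F_MD'\to D$ and an injection $j:D\to F_MD''$. If $M$ is exceptional we may assume $y_Mj=0$, replacing $j$ by $y_Mj$ if necessary. Lemma~\ref{lem:red} then applies to the composite. In all cases $D$ is the image of a map $\overline F_MD'\to\overline F_MD''$, so $D\in\cC_S$.
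\end{proof}

\subsubsection{The Heisenberg relations}
We have $\overline F_M\overline F_{M'}=\im(y_My_{M'})\subseteq F_MF_{M'}$. So the crossings restrict to the functors $\overline F_M$ and satisfy the same relations.

\begin{lemma}\label{lem:data}
On $\cC_S$, each degenerate color $M$ gives $n_M$ Khovanov data. Together with the quantum colors, they satisfy the hypotheses of Lemma~\ref{lem:sym}.
\end{lemma}

\begin{proof}
If $k_M=1$, then $(F_M,E_M,T_{M,M})$ is a Khovanov datum, by Theorem~\ref{thm:full} and Lemma~\ref{lem:split}(2). Let $k_M=2$, and drop the subscripts.

Suppose that $M$ is exceptional. For $N,N'\in\cC_S$, reducedness gives
\begin{align*}
\Hom(\overline FN',N)&=\Hom(FN',N)=\Hom(N',EN),\\
\Hom(N,\overline FN')&=\Hom(N,FN')=\Hom(EN,N').
\end{align*}
The first adjunction has unit $\overline\eta=Ey\circ\eta$, and its counit is determined by $\overline\eps\circ y=\eps$. The counit of the second is the restriction of $\pi$. The mates of the restricted crossings are the restrictions of the original mates. Indeed, the first identity of \eqref{eq:mate} may be checked after composing with the surjection $y:F\to\overline F$. So \eqref{eq:barinv} gives (H3) with $k=1$. Finally $\pi\circ\sigma=0$ and $\pi\circ\overline\eta=-\alpha\ne0$. Hence the last entry of the new inverse matrix is $-\alpha^{-1}\pi$, which is a counit. Thus $(\overline F,E,T)$ is a Khovanov datum.

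Suppose instead that the roots $\alpha,\beta$ are distinct. Then $F=F_\alpha\oplus F_\beta$, $E=E_\alpha\oplus E_\beta$ and $\eta=\eta_\alpha+\eta_\beta$. Since $X$ slides, the crossings and their mates respect these decompositions. We have $EX\circ\eta=\alpha\eta_\alpha+\beta\eta_\beta$, so (H3) says that $[\sigma,\eta_\alpha,\eta_\beta]$ is invertible. This matrix is block diagonal, with blocks
\[
F_\alpha E_\alpha\oplus\mathrm{Id}\to E_\alpha F_\alpha,\qquad F_\beta E_\alpha\to E_\alpha F_\beta,
\]
and the same with $\alpha,\beta$ exchanged. So each block is invertible. The counit $\pi$ kills the image of $\sigma$, so it restricts to a counit for $E_\alpha\dashv F_\alpha$. From $\pi\circ\eta=1$ and $\pi\circ EX\circ\eta=0$ we get $\pi\circ\eta_\alpha=\beta/(\beta-\alpha)\ne0$. Rescaling $\pi$ as before, we obtain a Khovanov datum for $\alpha$, and likewise for $\beta$.

The mixed mates are invertible by \eqref{eq:barinv} and the block decomposition above. The other hypotheses are inherited from Lemma~\ref{lem:hecke}.
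\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Being closed under images, $\cC_S$ is idempotent complete. Lemmas~\ref{lem:stable}, \ref{lem:data} and~\ref{lem:sym} give both actions.

We identify the spectrum of a degenerate factor $(F_a,E_a)$. If $E_aD=0$, the curl vanishes on $F_aD$. Taking $D=\one$ shows that the spectrum contains the image of $\mathbb Z$. Suppose that it also contains some $j$ outside this image. We show by induction on the rank that $F_jD=0$ for all such $j$ and all simple $D$. This is clear if $E_aD=0$. Otherwise $D$ is a quotient of $F_iD'$ for a simple $D'$, and $i$ lies in the image of $\mathbb Z$ by induction. Then $i$ and $j$ lie in different components of the quiver, so $F_jF_iD'\cong F_iF_jD'=0$, and $F_jD=0$. By adjunction no $E_jN$ has a simple submodule, so $E_j=0$, a contradiction. The Lie algebra of this factor is therefore $\slh$.

Under the hypotheses of (3) we have $\cC_S=\Csp$. Let $B_M$ be the block algebra of $M$. A $B_M$-module is split for all simple $B_M$-modules exactly when it is semisimple. So $\cC_S$ consists of the modules killed by the ideals $J_n$ generated by the subspaces $\rad(B_M)e_U$, $M\in S$. These ideals kill all simple modules by Lemma~\ref{lem:split}(3), so they are nilpotent. If $M$ is projective, then $\rad(B_M)=0$.
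\end{proof}

\section{Application to modular representations}\label{sec:app}

\subsection{Branching graphs}
Let $A$ index the factors of \eqref{eq:big}. Write $F_a,E_a$ for their functors, $-k_a$ for their central charges and $I_a$ for their spectra. Let $D_0$ be a simple module killed by all $E_a$. By (H3), the dot on $F_aD_0$ has a minimal polynomial $m_a$ of degree $k_a$. Its roots, with multiplicities, define a dominant weight $\Lambda_a$ of $\mathfrak{sl}'_{I_a}$. Let $B(D_0)$ be the highest weight $\g_S$-crystal of weight $(\Lambda_a)_a$, that is, the restricted product of the crystals $B(\Lambda_a)$.

\begin{theorem}\label{thm:crystal}
Let $D$ be a simple module and $i\in\bigsqcup_aI_a$. Each of $F_iD$ and $E_iD$ is zero or has isomorphic simple socle and head. Denote these by $\tilde f_iD$ and $\tilde e_iD$. The resulting graph on the simple modules of $\cC$ is $\bigsqcup_{D_0}B(D_0)$. For $M\in S$, the socle and head of $F_MD$ are both isomorphic to the multiplicity-free sum of the $\tilde f_iD$ over the vertices $i$ of $\g_M$.
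\end{theorem}

\begin{proof}
Fix $D_0$. Let $\cH_{a,n}$ be the cyclotomic quotient by $m_a$ of the affine Hecke algebra of the factor $a$. It is $\k\mathfrak S_n$ for a degenerate factor, and an Iwahori--Hecke algebra of type $A$ or $B$ otherwise. So it is self-injective of dimension $k_a^nn!$.

We use the modular branching rule for these algebras. The $i$-induction and $i$-restriction of a simple module are zero or have isomorphic simple socle and head, and the resulting graph is $B(\Lambda_a)$. See \cite{Gro99,Kle05}, or \cite{BK09,LV11}.

\smallskip\noindent\textbf{Step 1: endomorphism algebras.}
For a finitely supported tuple $\bn=(n_a)$ put $Y_\bn=\prod_aF_a^{n_a}D_0$. The order of the factors is immaterial. Repeated use of the inversion relations gives
\begin{equation}\label{eq:EY}
E_aY_\bn\cong Y_{\bn-a}^{\oplus k_an_a},
\end{equation}
where $\bn-a$ has $n_a$ lowered by one. The inclusion of each summand is adjoint to a composite of crossings and dots. By induction, $\End(Y_\bn)$ is spanned by such composites and has dimension $\prod_ak_a^{n_a}n_a!$. It is therefore $\cH_\bn=\bigotimes_a\cH_{a,n_a}$. Formula \eqref{eq:EY} and biadjointness also show that modules $Y_\bn$ attached to different pairs $(D_0,\bn)$ have no nonzero maps between them.

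\smallskip\noindent\textbf{Step 2: an equivalence.}
Let $\cM_\bn\subseteq\cC_S$ consist of the images of maps between finite sums of copies of $Y_\bn$. Put $E^\bn=\prod_aE_a^{n_a}$ and
\[
\Phi=\Hom(Y_\bn,-)=\Hom(D_0,E^\bn-).
\]
The functor $E^\bn$ preserves images, and it sends $Y_\bn$ to a sum of copies of $D_0$. So $\Phi(\im\phi)=\im\Phi(\phi)$ for every map $\phi$ between sums of copies of $Y_\bn$.

By self-injectivity, every finite-dimensional right $\cH_\bn$-module is the image of a map between free modules. A homomorphism between two such images lifts to the sources and extends to the targets. Hence $\Phi$ is essentially surjective and full on $\cM_\bn$. It is faithful because $Y_\bn$ generates each object. So $\Phi$ is an equivalence.

\smallskip\noindent\textbf{Step 3: simple modules.}
Let $D$ be a simple submodule or quotient of an object of $\cM_\bn$. Since $D\in\cC_S$, biadjointness shows that $E^\bn D$ is a nonzero sum of copies of $D_0$. Thus $D$ is both a submodule and a quotient of $Y_\bn$, and so lies in $\cM_\bn$. It follows that the simple objects of $\cM_\bn$ are exactly the simple modules it contains, and that socles and heads may be computed after applying $\Phi$. By induction on the rank, every simple module is a quotient of some $Y_\bn$. The pair $(D_0,\bn)$ is unique by Step~1.

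The functors $E_a,F_a$ preserve $\bigoplus_\bn\cM_\bn$. Since $\Hom(Y_{\bn-a},E_aN)=\Hom(Y_\bn,N)$, the equivalence turns $E_a$ into restriction, and its dot into the last Jucys--Murphy element. So $E_i$ becomes $i$-restriction, and its adjoint $F_i$ becomes $i$-induction. The branching rule now gives the first assertions.

For the last assertion, simple modules are reduced, so $F_MD$ and $\overline F_MD$ have the same socle and head. Moreover $\overline F_MD=\bigoplus_iF_iD$, and distinct arrows leaving a vertex of $B(D_0)$ have distinct targets.
\end{proof}

If $S$ is the set of all colors, the proof of Lemma~\ref{lem:split}(3), together with $F_M\cong F_{M^\theta}$, shows that the $D_0$ are the simple modules with $\sR_dD_0=0$ for all $d\ge1$. For $\GL$ and wreath products this forces $D_0=\one$. This proves Theorem~\ref{thm:B}.

\subsection{Sharpness}
We use the following fact from \cite[Lemma~5.13, Proposition~5.20]{CR08}. In an $\mathfrak{sl}_2$-categorification, let $D$ be simple and let $m$ be maximal with $F^mD\ne0$. Then $m$ is the number of arrows below $D$ in its string, and the divided power $F^{(m)}D$ is simple.

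\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item The following are equivalent: every color in $S$ is projective; $\cC_S=\cC$; the crystal of Theorem~\ref{thm:crystal} is the crystal of some categorical $\g_S$-action on $\cC$.
\item Let $M$ be degenerate with $k_M=1$. Let $\cD\subseteq\cC$ be a full additive subcategory containing all simple modules and stable under $F_M,E_M$. If $(F_M,E_M,T_{M,M})$ extends to an action of $\Heis_{-1}$ on $\cD$, then every object of $\cD$ is $M$-split.
\item Suppose that $G_n=\GL_n(q)$ with $\ell\mid q-1$, or that $G_n=H\wr\mathfrak S_n$ and $H$ has a nontrivial normal $\ell$-subgroup. Then the functors of every $\mathfrak{sl}_2$-categorification on $\cC$ kill $\one$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first condition implies the second by Theorem~\ref{thm:A}(3), and the second implies the third. Assume the third, and suppose that $M\in S$ is not projective. Then $M$ is degenerate. Let $a$ be one of its factors, and let $F'$ be the functor of the assumed action at the vertex $0\in I_a$.

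Let $D_0$ be a simple $\k G_0$-module. The module $F_aD_0$ is simple, since it corresponds to $\k\mathfrak S_1$ in the preceding proof. The string through $D_0$ consists of $D_0$ and $F_aD_0$. Hence $F'D_0\cong F_aD_0$. We have $E_MF_aD_0\cong D_0$. So, by the last assertion of Lemma~\ref{lem:mackey}, the module $\sR_dF_aD_0$ is $M\boxtimes D_0$, possibly plus a summand $M^\theta\boxtimes D_0$ with $M^\theta\not\cong M$.

Let $P_0$ be the projective cover of $\one$, of length $m$. Both $F'$ and $\sR_d$ are exact and preserve projectives. So $\sR_dF'P_0$ is projective, maps onto $M\boxtimes\one$, and has exactly $m$ composition factors of the form $M\boxtimes D_0$. It therefore contains $P(M)\boxtimes P_0$, where $P(M)$ is the projective cover of $M$. But $P(M)$ is not simple and has $M$ as both socle and head. This gives at least $2m$ such factors, a contradiction.

(2) In an action of $\Heis_{-1}$ the map $\pi$ is a counit. So for $N,N'\in\cD$, restriction gives a bijection
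\[
\Hom_L(\sR_dN,M\boxtimes N')\longrightarrow\Hom_L(M\boxtimes E_MN,M\boxtimes N').
\]
Taking $N'=E_MN$ gives $\sR_dN=(M\boxtimes E_MN)\oplus Y'$, with $\Hom_{K_d}(M,Y')=0$. Taking $N'$ simple shows that $Y'$ has no simple quotient $M\boxtimes N'$. Hence $\Hom_{K_d}(Y',M)=0$.

(3) For $n\ge1$ the group $G_n$ has a nontrivial normal $\ell$-subgroup. So $\one$ is the only simple projective object of $\cC$. Let $m$ be maximal with $F^m\one\ne0$. Then $F^{(m)}\one$ is simple and projective, hence isomorphic to $\one$. Maximality forces $m=0$. The same argument applies to $E$.
\end{proof}

For $\GL$ and wreath products every $k_M$ equals $1$, and every module is split for the quantum colors. So parts (1) and (2) prove Theorem~\ref{thm:C}.

\begin{remark}
The block hypothesis in Theorem~\ref{thm:A}(3) cannot be dropped. Let $\ell$ be an odd prime dividing $q+1$. The permutation module of $\GL_2(q)$ on the projective line is uniserial, with a cuspidal factor $M$ between two trivial ones. It arises from $\one$ by inducing twice with the trivial color, and its submodule of length two is not $M$-split. By Theorem~\ref{thm:sharp}(2), no subcategory that contains all simple modules and is closed under submodules carries the action for both colors. For exceptional supercuspidal colors, we do not know whether such a subcategory exists.
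\end{remark}

\end{document}
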